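\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\MS}{\mathcal{MS}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The Kakimizu complex is quasi-Euclidean]{A short proof that the Kakimizu complex is quasi-Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Johnson, Pelayo and Wilson that the Kakimizu complex of a knot in $S^3$ is quasi-isometric to $\Z^n$. The same argument determines $n$.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K \subset S^3$ need not determine its minimal genus Seifert surface up to isotopy. The different isotopy classes are the vertices of the \emph{Kakimizu complex} $\MS(K)$, introduced in~\cite{K}, in which a set of vertices spans a simplex when it can be represented by disjoint surfaces. We write $d$ for the edge path distance between vertices.

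This complex is connected~\cite{S-T} and indeed contractible~\cite{P-S}. For atoroidal knots, Pelayo~\cite{P} and Sakuma--Shackleton~\cite{S-S} bounded its diameter quadratically in the genus, and Chen--Shen~\cite{C-S} have since given a linear bound. For satellite knots, twisting along a torus can produce infinitely many surfaces~\cite{E}, and the complex can be unbounded~\cite{K} or locally infinite~\cite{Ba}.

Our purpose is to give a simpler proof of the following result of Johnson, Pelayo and Wilson~\cite{JPW}. As usual, a \emph{quasi-isometry} is a map that preserves distances up to bounded multiplicative and additive errors, and whose image comes uniformly close to every point of the target.

\begin{Thm}
\label{mainthm}
The Kakimizu complex of every knot $K\subset S^3$ is quasi-isometric to a lattice $\Z^n$ with $n \geq 0$.
\end{Thm}

The proof gives $n=\max(m-1,0)$, where $m$ is the number of non-fibered blocks, defined in Section~\ref{actionsect}. The upper bound on $n$ is due to~\cite{JPW}, and the lower bound was proved separately by Banks~\cite{Ba2}. We will also see that for a suitable norm on $\Z^n$ the error is purely additive.

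The argument in~\cite{JPW} uses a finiteness theorem from normal surface theory to list the possible pieces of a Seifert surface in the JSJ decomposition. It then constructs a subcomplex of $\MS(K)$, shows that it is connected, locally finite, undistorted and coarsely dense, and applies the \v{S}varc--Milnor lemma to an action by twists. We keep the twists, but need neither the finiteness theorem nor the subcomplex. Instead we compare two surfaces directly, which reduces to a question about arcs in an annulus. Apart from basic 3-manifold topology, we quote Kakimizu's distance formula, the classical description of annuli and tori in knot exteriors, and Stallings' product theorem.

Several ideas are borrowed. That twisting accounts for the coarse geometry, and that fibered blocks contribute nothing to it, are insights of~\cite{JPW}. Sorting intersection circles into parallel classes, and using linking numbers to see that a resulting torus is incompressible, come from the treatment of atoroidal knots in~\cite{S-S}. Lemma~\ref{loop} adapts the standard argument behind Stallings' fibering theorem~\cite{St}.

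In Section~\ref{torisect} we show that any two vertices can be brought uniformly close by twisting. In Section~\ref{actionsect} we compute how far a product of twists moves a vertex, and in Section~\ref{mainproofsect} we combine the two. We make no claim about links, since Theorem~\ref{classical} below is special to knots.

\section{The Kakimizu Complex and core tori}
\label{torisect}

The complex of the unknot is a point, so assume that $K$ has genus $g\geq 1$. Let $E$ be its exterior and $\phi\colon \pi_1E\to H_1(E)=\Z$ the linking number with $K$. Seifert surfaces are properly embedded in $E$ and will always have minimal genus, so they are $\pi_1$-injective. Isotopies of $E$ may move $\partial E$.

Let $\wt E$ be the infinite cyclic cover of $E$, with deck group generated by $\tau$. A Seifert surface $S$ has lifts $S_j=\tau^jS_0$. Each $S_j$ separates $\wt E$ into a part \emph{above} it, containing $S_{j+1}$, and a part \emph{below} it. We use Kakimizu's formula in the following form (see also~\cite[Section 2]{P-S}).

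\begin{Thm}[{\cite[Proposition 3.1]{K}}]
\label{distance}
Let $R,S$ be Seifert surfaces and $D\geq 1$ an integer. Then $d(R,S)\leq D$ if and only if $R$ can be isotoped so that one of its lifts lies strictly between $S_0$ and $S_D$.
\end{Thm}

An incompressible torus $T$ in the interior of $E$ bounds the exterior $X_T\subset E$ of a non-trivial knot, so it has a meridian and a longitude. The longitude lies in $\ker\phi$. We call $T$ a \emph{core torus} if $\phi$ is non-zero on it, and we then orient the meridian so that $\phi$ takes a positive value $w_T$ on it. A core torus may be boundary parallel.

Give a collar of a core torus $T$ in $X_T$ coordinates $(x,y,s)\in(\R/\Z)^2\times[0,1]$, with $x$ meridional and $y$ longitudinal. Choose a smooth function $\chi_T\colon E\to[0,1]$ that is $0$ outside $X_T$ and $1$ on the part of $X_T$ beyond the collar, and that on the collar depends only on $s$ and is constant near each end. The \emph{twist} $t_T$ is the diffeomorphism of $E$ given by
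\[
t_T(x,y,s)=(x+\chi_T(s),\,y,\,s)
\]
on the collar and by the identity elsewhere. Up to isotopy, it depends only on the isotopy class of $T$.

We need two classical facts about knot exteriors.

\begin{Thm}[\cite{B-Z, J-S, Bu}]
\label{classical}
\leavevmode
\begin{enumerate}
\item[(a)] In the exterior of a non-trivial knot, a properly embedded annulus bounded by two longitudes is boundary parallel.
\item[(b)] There is a finite set of disjoint incompressible tori in $E$, the JSJ tori, with the following property. Up to isotopy, every incompressible torus $T$ is boundary parallel, or is a JSJ torus, or together with some JSJ tori in $X_T$ bounds a product $Q\times S^1$, where $Q$ is planar and the circle fibers are meridians on each boundary torus.
\end{enumerate}
\end{Thm}

Part (a) holds because an essential annulus is either meridional or a cabling annulus, whose slope is non-zero~\cite[Lemma 15.26]{B-Z}. Part (b) expresses the fact that the Seifert fibered JSJ pieces are torus knot exteriors, cable spaces and composing spaces~\cite[Lemma VI.3.4]{J-S}, \cite{Bu}. Its last case is a vertical torus in a composing space.

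The next lemma will produce the tori along which we twist.

\begin{Lem}
\label{fill}
Let $Z=P\times S^1$ lie in the interior of $E$, where $P$ is a compact connected planar surface. Suppose that the fiber has infinite order in $\pi_1E$, and that $\phi$ vanishes on the fiber but not on $Z$. Then by adding solid torus components of $E\setminus\operatorname{int}Z$ and extending the fibration over them, we can enlarge $Z$ to a product $A\times S^1$ with $A$ an annulus. Its boundary tori are core tori whose longitudes are fibers.
\end{Lem}

\begin{proof}
Let $Y_0,\dots,Y_r$ be the components of $S^3\setminus\operatorname{int}Z$, with $K\subset Y_0$. Each is bounded by one torus. If $\phi$ is non-zero on $\partial Y_i$, then its kernel on $\pi_1\partial Y_i$ is generated by the fiber. As the fiber has infinite order, $\pi_1\partial Y_i$ then injects into $\pi_1E$, so $\partial Y_i$ is a core torus whose longitude is the fiber.

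The first homology of $X=S^3\setminus\operatorname{int}Y_0$ is carried by its boundary, and $Z\subset X$, so $\phi$ is non-zero on $\partial Y_0$. On $Z$, the map $\phi$ factors through $H_1(P)$, where the boundary circles sum to zero. So $\phi$ is non-zero on a second boundary torus, say $\partial Y_1$.

For $i\geq2$, take an arc in $P$ with both ends on the circle corresponding to $\partial Y_0$ that cuts off a collar of the circle corresponding to $\partial Y_i$. The annulus over this arc is boundary parallel in $X$ by Theorem~\ref{classical}(a). Hence one of its two sides is a solid torus whose fundamental group is generated by the fiber. This cannot be the side containing the incompressible torus $\partial Y_1$, so it is the side consisting of $Y_i$ and a collar. Thus the fibration extends over $Y_i\cong D^2\times S^1$. Adding $Y_2,\dots,Y_r$ caps off all but two boundary circles of $P$.
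\end{proof}

Put $N=3g-1$. A family of disjoint, homotopically non-trivial circles on a Seifert surface falls into at most $N$ parallel classes, counting the class of the boundary.

\begin{Prop}
\label{untwist}
For any Seifert surfaces $R$ and $S$, there is a product $\Phi$ of powers of twists such that $d(\Phi R,S)\leq 2N^2+1$.
\end{Prop}

\begin{proof}
Make $R$ and $S$ transverse with disjoint boundaries. Since they are incompressible and $E$ is irreducible, we may assume that every circle of $R\cap S$ is non-trivial in both surfaces, and hence has infinite order in $\pi_1E$.

On each surface, each parallel class of these circles spans an annulus or is a single circle. Take a thin regular neighborhood in $E$ of the union of all these annuli and circles. It contains $R\cap S$, and it meets each of $R$ and $S$ in at most $N$ annuli, no two parallel in that surface. Call these annuli \emph{bands}. It suffices to twist and isotope $R$ so that
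\begin{equation}
\label{goal}
\text{each lift of a band of $R$ meets at most $2N$ of the $S_j$.}\tag{$*$}
\end{equation}
Indeed, a lift of $R$ then meets at most $2N^2$ of the $S_j$. These are consecutive because $R$ is connected, so Theorem~\ref{distance} applies.

Let $Z$ be a component of the neighborhood. Near each intersection circle, $R\cup S$ is the product of a cross with $S^1$, and these crossings are joined by annuli. So $Z$ is a circle bundle in which the bands are unions of fibers. Its base is planar, since $S^3$ contains no Klein bottle and no non-separating torus. Thus $Z=P\times S^1$, and $\phi$ vanishes on the fiber because some fiber lies in $S$.

Suppose that $\phi$ vanishes on $Z$. Then each component of the preimage of $Z$ in $\wt E$ is a copy of $Z$. It contains at most $N$ lifted bands of $S$, so it meets at most $N$ of the $S_j$. Hence \eqref{goal} already holds for the bands in $Z$.

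Otherwise, enlarge $Z$ to $A\times S^1$ by Lemma~\ref{fill}. The added solid tori miss $R$. For a component of $R$ in one of them would have cyclic fundamental group, so it would be an annulus attached to bands at both ends. Then either two bands would be parallel or $R$ would be a torus. For the same reason they miss $S$. In particular they contain no other component of the neighborhood, so the enlarged components are disjoint and we can treat them separately.

Now $R$ and $S$ meet $A\times S^1$ in $\rho\times S^1$ and $\sigma\times S^1$, where each of $\rho$ and $\sigma$ is a system of at most $N$ disjoint arcs in $A$. Since the fibers are longitudes, we can choose the product structure so that $A\times\{\mathrm{pt}\}$ is bounded by meridians. A Dehn twist of $A$ then gives a twist of $E$ or its inverse, and an isotopy of $A$ fixing $\partial A$ gives an isotopy of $E$.

An arc joining the two sides of $A=\R/\Z\times[0,1]$ has a real winding number, its total displacement in the first coordinate. Within either system these numbers differ by less than $1$, and a Dehn twist shifts them all by $1$. So after twisting $\rho$, any two of them in $\rho\cup\sigma$ differ by less than $2$. Isotope $\rho$, fixing its endpoints, to meet $\sigma$ minimally. Two such spanning arcs now cross at most twice, and an arc with both ends on one side of $A$ crosses any other arc at most twice. Thus each band of $R$ in $A\times S^1$ meets $S$ in at most $2N$ circles, which gives \eqref{goal}.
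\end{proof}

\section{The action of twists on the Kakimizu complex}
\label{actionsect}

Fix a Seifert surface $S$. Let $T_1,\dots,T_k$ be the JSJ tori that are core tori, choose disjoint collars for them, and write $t_i,\chi_i,w_i$ for $t_{T_i},\chi_{T_i},w_{T_i}$. The $t_i$ commute, so $a\mapsto t^a=t_1^{a_1}\cdots t_k^{a_k}$ defines an isometric action of $\Z^k$ on $\MS(K)$.

\begin{Coro}
\label{dense}
Every vertex of $\MS(K)$ is within distance $2N^2+1$ of $t^aS$ for some $a\in\Z^k$.
\end{Coro}

\begin{proof}
By Proposition~\ref{untwist}, it is enough to show that every twist $t_T$ is isotopic to some $t^a$. We use Theorem~\ref{classical}(b). If $T$ is boundary parallel, rotating the region between $T$ and $\partial E$ once in the meridional direction undoes $t_T$. If $T$ and some JSJ tori bound $Q\times S^1$, then these JSJ tori are core tori, since they share their meridian with $T$. Rotating $Q\times S^1$ once along its fibers is an isotopy from $t_T$ to the product of their twists.
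\end{proof}

The $k$ collars cut $E$ into $k+1$ compact pieces, which we call \emph{blocks}. (These are the core blocks of~\cite{JPW} with the rest of $E$ left attached.) Each block is irreducible and $\pi_1$-injective, and $\phi$ is non-zero on each of its boundary tori. A block $B$ is \emph{fibered} if $\phi|_B$ is induced by a fibration $B\to\R/\Z$, possibly with disconnected fibers.

Choose a smooth map $p\colon E\to\R/\Z$ inducing $\phi$ that equals $w_ix$ on the $i$th collar, is the meridional coordinate on $\partial E$, and is a fibration on each fibered block. It can be built one block at a time, because a fibration of a torus over a circle is isotopic to a linear one. We identify
\[
\wt E=\{(z,r)\in E\times\R : p(z)=r \bmod 1\},\qquad \tau(z,r)=(z,r+1),
\]
and call $h(z,r)=r$ the \emph{height}.

If a diffeomorphism $\Psi$ of $E$ satisfies $p\circ\Psi=p+f$ with $f\colon E\to\R$ continuous, then it has the lift $(z,r)\mapsto(\Psi z,\,r+f(z))$. This applies to $t^a$, with the function
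\[
f_a=\sum_i a_iw_i\chi_i .
\]
On each block $B$, this function has a constant integer value $f_a(B)$, and the lift of $t^a$ agrees with $\tau^{f_a(B)}$ over $B$. We use the same formula to define $f_a$ for $a\in\R^k$. Since the blocks and collars form a tree, every assignment of real numbers to the blocks is realized by a constant plus some $f_a$. Define
\[
\|a\|=\max\{f_a(B)-f_a(B') : B,B'\text{ non-fibered blocks}\},
\]
with $\|a\|=0$ if all blocks are fibered.

We will show that $\|a\|$ measures how far $t^a$ moves $S$. The non-fibered blocks are detected by means of the product theorem.

\begin{Thm}[{\cite{St}, \cite[Theorem 10.2]{H}}]
\label{product}
Let $W$ be a compact, connected, orientable, irreducible 3-manifold, and let $F\subset\partial W$ be a compact connected surface other than a disk or sphere. If $\pi_1F\to\pi_1W$ is an isomorphism, then $(W,F)\cong(F\times[0,1],F\times\{0\})$.
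\end{Thm}

\begin{Lem}
\label{loop}
Over each non-fibered block $B$ there is a loop $\gamma_B\subset\wt E$ that, for all large $c$, cannot be freely homotoped in $\wt E$ to lie above $S_c$ or to lie below $S_{-c}$.
\end{Lem}

\begin{proof}
Let $\wt B$ be a component of the preimage of $B$. It is an infinite cyclic cover of $B$, so it has two ends. Each boundary component is an annulus $S^1\times\R$ joining the two ends, with $h$ as its second coordinate. A regular level set of $h$ in $\wt B$ meets each such annulus in one circle and projects injectively to $B$. Compress its image as far as possible and discard closed components. The resulting incompressible surface has a compact lift $F\subset\wt B$ that still meets each boundary annulus in exactly one circle.

We first find a loop $\gamma_B$ that cannot be homotoped off $F$ within $\wt B$. If some component of $F$ is non-separating, take a loop crossing it once. Otherwise each component of $F$ separates the two halves of some boundary annulus, hence separates the ends of $\wt B$, and hence meets every boundary annulus. So $F$ is connected and cuts $\wt B$ into halves $B^-$ and $B^+$, with
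\[
\pi_1\wt B=\pi_1B^-*_{\pi_1F}\pi_1B^+ .
\]
Suppose that $\pi_1F$ were the whole group of one half. The region $W$ between $F$ and its next translate in that half is $\pi_1$-injective, so it would be a product by Theorem~\ref{product}. The rest of $\partial W$ is that translate with a collar attached, and $W$ is a fundamental domain, so $B$ would be fibered. We may therefore choose $\alpha^\pm\in\pi_1B^\pm\setminus\pi_1F$. The element $\alpha^-\alpha^+$ is not conjugate into either factor, and we let $\gamma_B$ represent it.

Take $\gamma_B$ in the interior of $\wt B$, and choose $r$ with $|h|<r$ on $F$. For large $c$, everything above $S_c$ has height greater than $r$. Suppose that $H\colon S^1\times[0,1]\to\wt E$ is a homotopy from $\gamma_B$ into $\{h>r\}$, transverse to the frontier of $\wt B$. The component of $H^{-1}(\wt B)$ containing $S^1\times\{0\}$ has exactly one other boundary circle $\delta$ that is essential in $S^1\times[0,1]$. Its remaining boundary circles map to loops that are trivial in $\wt E$, and hence in $\wt B$. So $\gamma_B$ is homotopic within $\wt B$ to $H(\delta)$, which lies in $\partial\wt B\cup\{h>r\}$. Sliding the parts of $H(\delta)$ in $\partial \wt B$ up the boundary annuli moves it off $F$, a contradiction. The argument for $S_{-c}$ is symmetric.
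\end{proof}

\begin{Prop}
\label{formula}
There is a constant $L$ such that, for all $a\in\Z^k$,
\[
\|a\|-L\leq d(t^aS,S)\leq\|a\|+L.
\]
\end{Prop}

\begin{proof}
Choose an integer $c\geq 1$ so large that each $\gamma_B$ satisfies Lemma~\ref{loop} and lies strictly between $S_{-c}$ and $S_c$, that $h>-c$ on and above $S_0$, and that $h<c$ on and below $S_0$. We show that $L=4c$ works.

For the lower bound, let $R=t^aS$ and $D=d(R,S)+1$, and let $R_i$ be the image of $S_i$ under the lift of $t^a$. By Theorem~\ref{distance}, a lifted isotopy carries $R_0$ between $S_j$ and $S_{j+D}$ for some $j$. It carries $R_c$ below $S_{j+D+c}$ and $R_{-c}$ above $S_{j-c}$.

Let $B$ be non-fibered. The lift of $t^a$ sends $\gamma_B$ to $\tau^{f_a(B)}\gamma_B$, so this loop cannot be homotoped above $R_c$ or below $R_{-c}$. It therefore lies neither above $S_{j+D+c}$ nor below $S_{j-c}$. But it does lie between $S_{f_a(B)-c}$ and $S_{f_a(B)+c}$. Hence
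\[
j-2c<f_a(B)<j+D+2c.
\]
As $j$ does not depend on $B$, we get $\|a\|\leq d(R,S)+4c$.

For the upper bound, let $f$ be a constant plus some $f_b$, with $b\in\R^k$, chosen to agree with $f_a$ on the non-fibered blocks and to take one of those same values on each fibered block. (If all blocks are fibered, take $f=0$.) On a collar, $f$ lies between its values on the two adjacent blocks. So $f(E)\subset[j,j+\|a\|]$ for some integer $j$.

On the union of the collars and the fibered blocks, choose a vector field $V$ that is tangent to the boundary, satisfies $dp(V)=1$, and equals $w_i^{-1}\partial_x$ on the $i$th collar. The function $u=f-f_a$ vanishes near the non-fibered blocks, so $uV$ extends by zero to $E$. Since $u$ is constant along flow lines, the time-one map $\theta$ of $uV$ satisfies $p\circ\theta=p+u$. Also $u\circ t^a=u$, so $\Psi=\theta\circ t^a$ satisfies $p\circ\Psi=p+f$.

The lift of $\Psi$ thus takes $S_0$ into $\{j-c<h<j+\|a\|+c\}$, which lies strictly between $S_{j-2c}$ and $S_{j+\|a\|+2c}$. Since $\Psi$ is isotopic to $t^a$, Theorem~\ref{distance} gives $d(t^aS,S)\leq\|a\|+4c$.
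\end{proof}

\section{Proof of the Main Theorem}
\label{mainproofsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $B_1,\dots,B_m$ be the non-fibered blocks. If $m=0$, then $\MS(K)$ is bounded by Corollary~\ref{dense} and Proposition~\ref{formula}, and we take $n=0$.

Otherwise, give $\R^m/\R(1,\dots,1)$ the norm $\max_i v_i-\min_i v_i$, and consider the linear map
\[
\ell\colon\R^k\to\R^m/\R(1,\dots,1),\qquad \ell(a)=\big(f_a(B_1),\dots,f_a(B_m)\big).
\]
It is onto and has integer coefficients, so $\Lambda=\ell(\Z^k)$ is a lattice of rank $m-1$. The norm of $\ell(a)$ is $\|a\|$. Since $d(t^aS,t^bS)=d(t^{a-b}S,S)$, Proposition~\ref{formula} shows that $d(t^aS,t^bS)$ differs by at most $L$ from the distance between $\ell(a)$ and $\ell(b)$.

For each point of $\Lambda$, choose a preimage $a\in\Z^k$ and send the point to $t^aS$. This map changes distances by at most $L$. By Corollary~\ref{dense}, every vertex is within $L+2N^2+1$ of its image. It is therefore a quasi-isometry from $\Lambda\cong\Z^{m-1}$ to $\MS(K)$.
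\end{proof}

\end{document}
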